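\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PAT}{\mathsf{PAT}}

\begin{document}

\title[Isomorphism of Extremely Amenable Groups]{Isomorphism of Extremely Amenable Automorphism Groups Is Universal Analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the position in the Borel reducibility hierarchy of the isomorphism relation of extremely amenable non-Archimedean Polish groups. It is a universal analytic equivalence relation, and the groups witnessing this can be taken to be simple. Every analytic equivalence relation also reduces to abstract isomorphism of extremely amenable non-Archimedean Polish groups. For the Roelcke precompact ones, the complexity of topological isomorphism is exactly that of graph isomorphism.
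\end{abstract}

\maketitle

\section{Introduction}

A topological group is \emph{extremely amenable} when each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. Pestov \cite{Pestov} found that $\Aut(\Q,<)$ is such a group. Kechris--Pestov--Todorcevic \cite{KPT} then showed that, for automorphism groups of ordered ultrahomogeneous structures, extreme amenability amounts to the Ramsey property of the finite substructures. Combined with structural Ramsey theory, in particular with the work of Ne\v{s}et\v{r}il--R\"odl \cite{NR77,NR83}, this yields a large supply of examples. How hard is it to classify these groups up to isomorphism?

Up to topological isomorphism, the automorphism groups of countable structures are the non-Archimedean Polish groups, or equivalently the closed subgroups of $S_\infty$ \cite[Theorem 1.5.1]{BK}. The latter form a standard Borel space, so the question can be made precise. For equivalence relations $E$ and $F$ on standard Borel spaces, $E$ is \emph{Borel reducible} to $F$, written $E\leq_B F$, if some Borel map $f$ satisfies
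$$ xEy\iff f(x)Ff(y). $$
Two benchmarks concern us. Graph isomorphism is the most complex isomorphism relation of countable structures \cite{FS}. Far above it lie the \emph{universal analytic} equivalence relations, that is, the analytic ones to which all analytic equivalence relations are Borel reducible. Ferenczi--Louveau--Rosendal \cite{FLR} proved that isomorphism of Polish groups and isomorphism of separable Banach spaces are of this kind.

Kechris--Nies--Tent \cite{KNT} proposed to locate in this hierarchy the isomorphism relations of natural Borel classes of closed subgroups of $S_\infty$. For the extremely amenable groups, Gao--Li--Li \cite{GLL} proved that the relation is analytic and that graph isomorphism is a lower bound. To our knowledge no better lower bound was known. For the class of all closed subgroups of $S_\infty$ there has been recent progress. Gao--Nies--Paolini \cite{GNP} showed that isomorphism of procountable groups is not classifiable by countable structures. It was proved to be universal analytic by Dai--Deng--Shi--Wu--Yang \cite{DDSWY}, and also in a later version of \cite{GNP}. Those groups are inverse limits of discrete groups. A nontrivial group of this form is never extremely amenable, and it is simple only if it is discrete. Our main theorem gives the exact complexity in the extremely amenable case.

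\begin{theorem}\label{thm:main}
Topological isomorphism of extremely amenable non-Archimedean Polish groups is a universal analytic equivalence relation. Moreover, every analytic equivalence relation is reduced to it by a Borel map all of whose values are simple as abstract groups.
\end{theorem}

\begin{corollary}\label{cor:main}
This relation is Borel bireducible with isomorphism of all Polish groups. It is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group, so it lies strictly above graph isomorphism. There is a simple extremely amenable closed subgroup of $S_\infty$ whose isomorphism class is not Borel.
\end{corollary}

The problem becomes no easier if the topology is forgotten.

\begin{theorem}\label{thm:abstract}
For every analytic equivalence relation $E$ there is a Borel map $x\mapsto H_x$ into the extremely amenable closed subgroups of $S_\infty$ such that the following are equivalent: $xEy$; $H_x$ and $H_y$ are isomorphic as topological groups; $H_x$ and $H_y$ are isomorphic as abstract groups.
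\end{theorem}

We can also name a natural class on which the lower bound of \cite{GLL} is the exact answer. The groups used for that bound have infinitely many orbits on pairs of points from a single orbit, so they do not themselves belong to this class.

\begin{theorem}\label{thm:roelcke}
Topological isomorphism of Roelcke precompact extremely amenable non-Archimedean Polish groups is Borel bireducible with graph isomorphism. The reduction from graph isomorphism can be chosen to take simple groups as values.
\end{theorem}

All three theorems come from one construction. We take a generic edge-colored structure with infinitely many linearly ordered sorts, and mark one point in each sort. Given an ideal on the set of sorts, we consider the automorphisms that move only finitely many marked points within each member of the ideal. This group has a Polish topology from which both the numbers of colors and the ideal can be read off. On the other hand, it is a directed union of automorphism groups of Ramsey structures, which makes it extremely amenable.

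Several ideas are borrowed. Points are recognized as maximal open subgroups as in \cite{GLL}, which builds on \cite{Slutsky} and \cite{EGLMM}. Universality is derived from the theorem of \cite{FLR} on permutative equivalence of bases by passing to rational linear combinations, as in \cite{DDSWY}. The proof of simplicity follows the method of Lascar \cite{Lascar}, Macpherson--Tent \cite{MT} and Tent--Ziegler \cite{TZ}, which was adapted to ordered structures by Calderoni--Kwiatkowska--Tent \cite{CKT} and Li \cite{Li}.

Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:groups} we construct the groups, prove that they are extremely amenable, and classify them. Section~\ref{sec:simple} shows that they are simple; it is used only for the assertions about simplicity and to supply one simple group in the proof of Theorem~\ref{thm:abstract}. In Section~\ref{sec:proof} we deduce the results stated above.

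\section{Preliminaries}\label{sec:prelim}

If a group $H$ acts on a set containing $D$, then $H_D$ is the pointwise stabilizer of $D$, and $H_x=H_{\{x\}}$. We write $g^a=aga^{-1}$.

\subsection{The KPT correspondence}
A countable relational structure is \emph{ultrahomogeneous} if all isomorphisms between its finite substructures extend to automorphisms. Its \emph{age} is the class of finite structures that embed into it. For finite structures, $\mathcal E\to(\mathcal B)^{\mathcal A}_k$ means that whenever the copies of $\mathcal A$ in $\mathcal E$ are divided into $k$ classes, there is a copy of $\mathcal B$ in $\mathcal E$ all of whose copies of $\mathcal A$ lie in one class. A class has the \emph{Ramsey property} if for all members $\mathcal A,\mathcal B$ and all $k$ it has a member $\mathcal E$ with $\mathcal E\to(\mathcal B)^{\mathcal A}_k$.

\begin{theorem}[Kechris--Pestov--Todorcevic \cite{KPT}]\label{thm:KPT}
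Let $\mathbb X$ be a countably infinite ultrahomogeneous structure in a countable relational language, one of whose relations is a linear order. Then $\Aut(\mathbb X)$, with the topology of pointwise convergence, is extremely amenable if and only if the age of $\mathbb X$ has the Ramsey property.
\end{theorem}

\begin{theorem}[Ne\v{s}et\v{r}il--R\"odl \cite{NR77,NR83}, Abramson--Harrington \cite{AH}]\label{thm:NR}
For every finite relational language, the class of all finite structures in that language, expanded by an arbitrary linear order, has the Ramsey property.
\end{theorem}

We use two standard closure properties (see \cite[Section 6]{KPT}). A group is extremely amenable if it has a directed family of extremely amenable subgroups with dense union, because their fixed point sets have the finite intersection property. A topological semidirect product of extremely amenable groups is extremely amenable, because the second factor acts on the fixed point set of the normal one. Together these show that extreme amenability passes to products.

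\subsection{Descriptive set theory and the KNT program}
We refer to \cite{Kechris} and \cite{GaoBook} for background. The Borel structure on the space of closed subgroups of $S_\infty$ is generated by the sets
$$\{G\colon \exists g\in G\ \ g\bar a=\bar b\},$$
where $\bar a,\bar b$ are finite tuples. Let $\EA$ be the set of extremely amenable closed subgroups and $\cong_{\EA}$ the relation of topological isomorphism on it. The set $\EA$ is Borel by \cite[Proposition 2.3]{GLL}, a result that the authors also credit to Iwanow and Majcher-Iwanow. Hence $\cong_{\EA}$ is analytic \cite{KNT}.

A non-Archimedean group is \emph{Roelcke precompact} if each open subgroup has finitely many double cosets.

\begin{theorem}[\cite{KNT}, \cite{RZ}]\label{thm:RP}
The Roelcke precompact closed subgroups of $S_\infty$ form a Borel set, and their isomorphism relation is Borel reducible to graph isomorphism.
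\end{theorem}

Two basic sequences $(b_i)$ and $(b_i')$ in the real Banach space $C[0,1]$ are \emph{permutatively equivalent} if there are $\rho\in S_\infty$ and $\kappa\geq1$ such that
$$ \kappa^{-1}\Big\|\sum_i r_ib_i\Big\|\leq\Big\|\sum_i r_ib'_{\rho(i)}\Big\|\leq\kappa\Big\|\sum_i r_ib_i\Big\| $$
for all finitely supported real sequences $(r_i)$.

\begin{theorem}[{Ferenczi--Louveau--Rosendal \cite[Theorem 15]{FLR}}]\label{thm:FLR}
Permutative equivalence of normalized unconditional basic sequences is a universal analytic equivalence relation.
\end{theorem}

\section{The Extreme Amenability and the Isomorphism Types of $G_{\lambda,I}$}\label{sec:groups}

Fix a countably infinite set $C$. Our groups will have the following invariants.

\begin{definition}
A \emph{pattern} is a pair $(\lambda,I)$ such that
\begin{enumerate}
\item[(a)] $\lambda\colon C\times C\to\{2,3,\dots\}$ is symmetric and $\lambda(c,c)=2$ for all $c$;
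\item[(b)] $I=\{B\subseteq C\colon B\subseteq B_n\text{ for some }n\}$ for a sequence $B_0\subseteq B_1\subseteq\cdots$ with union $C$.
\end{enumerate}
Patterns $(\lambda,I)$ and $(\lambda',I')$ are \emph{equivalent} if there is a permutation $\pi$ of $C$ with $\lambda'(\pi c,\pi d)=\lambda(c,d)$ for all $c,d$ and $I'=\{\pi B\colon B\in I\}$. We let $\PAT$ be the standard Borel space of all \emph{codes} $(\lambda,(B_n)_n)$ as in (a) and (b).
\end{definition}

\subsection{Generic colorings}
Let $M=C\times\Q$. Each \emph{sort} $M_c=\{c\}\times\Q$ is ordered as $\Q$ is, and points of different sorts are incomparable. An \emph{interval} is a nonempty open interval, possibly unbounded, of one sort. Put
$$ s_c=(c,0),\qquad S_B=\{s_c\colon c\in B\},\qquad S=S_C. $$
Call $D\subseteq M$ \emph{thin} if $D\setminus S$ is finite. A thin set meets every sort in a finite set.

\begin{definition}
A \emph{$\lambda$-coloring} is a symmetric function $e$ from pairs of distinct points of $M$ to $\N$ such that $e(x,y)<\lambda(c,d)$ for $x\in M_c$, $y\in M_d$. It is \emph{generic} if the following hold.
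\begin{enumerate}
\item[(G1)] $e$ vanishes on pairs from $S$, and for every $x$ we have $e(x,s_c)=0$ for all but finitely many $c$.
\item[(G2)] Let $D$ be thin, let $J\subseteq M_c$ be an interval, and let $t\colon D\to\N$ be finitely supported with $t(y)<\lambda(c,d)$ for $y\in D\cap M_d$. Then there is $x\in J\setminus D$ with $e(x,y)=t(y)$ for all $y\in D$.
\end{enumerate}
\end{definition}

We fix generic colorings for all $\lambda$ at once. List the countably many triples $(A_k,J_k,t_k)$, where $A_k\subseteq M$ is finite, $J_k$ is an interval, and $t_k\colon S\cup A_k\to\N$ is finitely supported. Recursively pick $x_k\in J_k$ outside $S\cup A_0\cup\dots\cup A_k\cup\{x_0,\dots,x_{k-1}\}$, and set $e_\infty(x_k,y)=e_\infty(y,x_k)=t_k(y)$ for $y\in S\cup A_k$. No pair is treated twice. Let $e_\infty$ vanish on the remaining pairs. Then
$$ e_\lambda(x,y)=\min\{e_\infty(x,y),\lambda(c,d)-1\}\qquad(x\in M_c,\ y\in M_d) $$
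is a generic $\lambda$-coloring.

For a coloring $e$, we regard $(M,e)$ as a structure with a predicate for each sort, the relation $<$, and a binary relation for each color. The set $S$ is \emph{not} named. We write $\M_\lambda=(M,e_\lambda)$, and we drop the subscript from $e_\lambda$ when $\lambda$ is clear.

\begin{lemma}\label{lem:hom}
Let $e,e'$ be generic $\lambda$-colorings. Every isomorphism $p$ from a thin substructure of $(M,e)$ onto a thin substructure of $(M,e')$ extends to an isomorphism from $(M,e)$ onto $(M,e')$ that moves only finitely many points of $S$.
\end{lemma}

\begin{proof}
Let $A$ consist of the points of $\dom p$ that lie outside $S$ or are moved by $p$. As $p$ preserves sorts, a point of $S$ that it moves is sent outside $S$. So $A$ is finite. Let $T$ be the set of all $s_c$ such that $M_c\cap A=\varnothing$ and $e(x,s_c)=e'(px,s_c)=0$ for all $x\in A$. By (G1), $S\setminus T$ is finite and $p\cup\mathrm{id}_T$ is an isomorphism between thin sets.

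Now suppose that $q$ is any isomorphism between thin sets and $x\notin\dom q$. The function $e(x,\cdot)$ is finitely supported on $\dom q$, and $\dom q$ meets the sort of $x$ in a finite set. So (G2) provides a point to which $x$ can be sent. The same applies to $q^{-1}$, and a back-and-forth construction starting from $p\cup\mathrm{id}_T$ finishes the proof.
\end{proof}

\subsection{The groups}
For $g\in\Aut(\M_\lambda)$ let $\mv(g)=\{c\in C\colon gs_c\neq s_c\}$. Note that $\mv(gh^{-1})\subseteq\mv(g)\cup\mv(h)$.

\begin{definition}
For a pattern $(\lambda,I)$, let
$$ G_{\lambda,I}=\{g\in\Aut(\M_\lambda)\colon \mv(g)\cap B\text{ is finite for every }B\in I\}. $$
A set $D\subseteq M$ is \emph{bounded} if it is thin and $\{c\colon D\cap M_c\neq\varnothing\}\in I$. We topologize $G=G_{\lambda,I}$ by taking the subgroups $G_D$, for bounded $D$, as a neighborhood basis of the identity.
\end{definition}

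Each $g\in G$ moves only finitely many points of a bounded set $D$. Hence $gD$ is bounded, and since $gG_Dg^{-1}=G_{gD}$, we obtain a group topology. Finite sets are bounded, so the action on the discrete set $M$ is continuous. Note also that all the automorphisms supplied by Lemma~\ref{lem:hom} belong to $G$.

\begin{proposition}\label{prop:borel}
There is a Borel map sending each code in $\PAT$ to a closed subgroup of $S_\infty$ that is topologically isomorphic to the corresponding group $G_{\lambda,I}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the countable set of all $\sigma\in\prod_cM_c$ with $\sigma(c)=s_c$ for all but finitely many $c$. The countable set $\Omega=M\sqcup(\N\times\Sigma)$ does not depend on the code, and we identify its symmetric group with $S_\infty$. Let $G=G_{\lambda,I}$ act on $M$ as before, and on $\N\times\Sigma$ by
\begin{equation}\label{eq:action}
g(n,\sigma)=(n,\tau),\qquad \tau(c)=\begin{cases}g\sigma(c),&c\in B_n,\\ \sigma(c),&c\notin B_n.\end{cases}
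\end{equation}
Here $\tau\in\Sigma$ because $\mv(g)\cap B_n$ is finite. The stabilizer of $(n,\sigma)$ is $G_{\sigma(B_n)}$. Each set $\sigma(B_n)$ is bounded, and each bounded set is contained in the union of a finite set and some $S_{B_n}$. So the action is a topological embedding into $S_\infty$.

Suppose that $g_i\in G$ converge to a permutation of $\Omega$. Its restriction $g$ to $M$ is an automorphism of $\M_\lambda$, and on $\N\times\Sigma$ it is given by \eqref{eq:action}. Taking $\sigma=(s_c)_c$ shows that each $\mv(g)\cap B_n$ is finite. Thus $g\in G$, and the image is closed.

It remains to decide in a Borel way whether some $g\in G$ satisfies finitely many given conditions $gx_j=y_j$ and $g(n_i,\sigma_i)=(n_i,\tau_i)$; conditions of any other shape are never satisfied. By Lemma~\ref{lem:hom}, such a $g$ exists exactly when $\sigma_i$ and $\tau_i$ agree outside $B_{n_i}$ for each $i$, and the pairs $(x_j,y_j)$ and $(\sigma_i(c),\tau_i(c))$, for $c\in B_{n_i}$, form the graph of a partial isomorphism of $\M_\lambda$. By the formula for $e_\lambda$, this is a Borel condition on the code.
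\end{proof}

For $T\subseteq S$, let $\Aut_T(\M_\lambda)$ be the pointwise stabilizer of $T$ in $\Aut(\M_\lambda)$, with the topology of pointwise convergence. Call $T$ \emph{large} if $S_B\setminus T$ is finite for all $B\in I$. In that case $D\setminus T$ is finite for every bounded $D$, so $\Aut_T(\M_\lambda)$ is a topological subgroup of $G_{\lambda,I}$. The intersection of two large sets is large, and the points of $S$ fixed by an element of $G_{\lambda,I}$ form a large set. Therefore
\begin{equation}\label{eq:union}
G_{\lambda,I}=\bigcup_{T\text{ large}}\Aut_T(\M_\lambda),\quad\text{and this union is directed.}
\end{equation}

\subsection{The extreme amenability of $G_{\lambda,I}$}
Given $T\subseteq S$, a \emph{cell} is a maximal interval disjoint from $T$. Thus each sort is a cell or is cut by $s_c$ into two cells.

\begin{theorem}\label{thm:EA}
For every pattern $(\lambda,I)$, the group $G_{\lambda,I}$ is extremely amenable.
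\end{theorem}

\begin{proof}
By \eqref{eq:union} it suffices to treat $\Aut_T(\M_\lambda)$ for $T\subseteq S$. Let $X=M\setminus T$. The \emph{label} of $x\in X$ is the pair formed by its cell and the restriction of $e(x,\cdot)$ to $T$. Fix a linear order on the set of cells. Order $X$ linearly by comparing cells first and using $<$ within a cell. Let $\mathbb X$ be the structure on $X$ given by this order, the colors, and a predicate for each label. Restriction to $X$ identifies $\Aut_T(\M_\lambda)$ with $\Aut(\mathbb X)$, and $\mathbb X$ is ultrahomogeneous by Lemma~\ref{lem:hom}.

Consider a finite linear order in which each point carries one label occurring in $\mathbb X$ and each unordered pair carries one color. Applying (G2) to its points in increasing order, we see that it embeds into $\mathbb X$ provided that
\begin{enumerate}
\item[(i)] a point whose label names an earlier cell precedes a point whose label names a later cell;
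\item[(ii)] the color of each pair is less than $\lambda(c,d)$, where $M_c,M_d$ are the sorts determined by the two labels.
\end{enumerate}

Let $\mathcal A$ be a substructure of a member $\mathcal B$ of the age of $\mathbb X$, and let $k\geq2$. Theorem~\ref{thm:NR}, for the finitely many labels and colors occurring in $\mathcal B$, gives a finite ordered structure $\mathcal E_0\to(\mathcal B)^{\mathcal A}_k$. Modify $\mathcal E_0$ in three steps. Delete the points that lie in no copy of $\mathcal B$. Give color $0$, and no other, to each remaining pair that lies in no copy of $\mathcal B$. Finally, reorder the points by comparing cells first and using the old order within a cell. The result $\mathcal E$ satisfies (i) and (ii), so it is in the age of $\mathbb X$.

None of the steps changes the structure induced on a copy of $\mathcal B$ in $\mathcal E_0$. A partition of the copies of $\mathcal A$ in $\mathcal E$ therefore induces a partition of those copies of $\mathcal A$ in $\mathcal E_0$ that lie in a copy of $\mathcal B$. Extend it arbitrarily to the other copies of $\mathcal A$ in $\mathcal E_0$. A copy of $\mathcal B$ in $\mathcal E_0$ that is homogeneous for this partition is also a homogeneous copy in $\mathcal E$. So $\mathcal E\to(\mathcal B)^{\mathcal A}_k$, and Theorem~\ref{thm:KPT} applies.
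\end{proof}

\subsection{Isomorphism types of $G_{\lambda,I}$}
The goal of this subsection is the following classification.

\begin{theorem}\label{thm:class}
For patterns $(\lambda,I)$ and $(\lambda',I')$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $G_{\lambda,I}$ and $G_{\lambda',I'}$ are isomorphic as topological groups.
\item[\rm(ii)] The two patterns are equivalent.
\end{enumerate}
\end{theorem}

We need two lemmas on stabilizers.

\begin{lemma}\label{lem:gen}
Let $H$ be $G_{\lambda,I}$ or $\Aut(\M_\lambda)$, and let $D,D'$ be thin.
\begin{enumerate}
\item[\rm(1)] $H_D$ fixes no point outside $D$.
\item[\rm(2)] If $x\in D\setminus D'$, then $H_{D\setminus\{x\}}\subseteq\langle H_D,H_{D'}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\notin D$. By (G2) there is $z\neq x$ such that $\mathrm{id}_D\cup\{(x,z)\}$ is a partial isomorphism. Apply Lemma~\ref{lem:hom}.

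(2) Let $D_0=D\setminus\{x\}$ and $L=\langle H_D,H_{D_0\cup D'}\rangle$. We show that $L=H_{D_0}$. The group $L$ lies in $H_{D_0}$ and contains the stabilizer of $x$ in $H_{D_0}$. So it suffices to show that each $y\neq x$ in the orbit $H_{D_0}x$ lies in $Lx$.

Take an interval $J$ disjoint from $D_0\cup D'$ that has $x$ as an endpoint and lies on the same side of $x$ as $y$. By (G2) there is $z\in J$ with $e(z,x)=e(y,x)$ and $e(z,u)=e(x,u)$ for all $u\in D_0\cup D'$. By Lemma~\ref{lem:hom}, some element of $H_{D_0\cup D'}$ sends $x$ to $z$. The points $z$ and $y$ have the same order relations and colors to every point of $D$, so some element of $H_D$ sends $z$ to $y$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $G=G_{\lambda,I}$. The map $x\mapsto G_x$ is a bijection from $M$ onto the set of maximal proper open subgroups of $G$.
\end{lemma}

\begin{proof}
We first show that an open subgroup $V$ with no fixed point in $M$ equals $G$. Choose a bounded set $D$ with $G_D\subseteq V$, and let $x\in D$. The orbit $Vx$ is infinite, since $V$ preserves a linear order on the sort of $x$ and does not fix $x$. As $D$ meets this sort in a finite set, there is $v\in V$ with $x\notin vD$. Now $G_{vD}=vG_Dv^{-1}\subseteq V$, so $G_{D\setminus\{x\}}\subseteq V$ by Lemma~\ref{lem:gen}(2). Repeating this, we get $G_{D\setminus A}\subseteq V$ for every finite $A$. Every element of $G$ moves only finitely many points of $D$, so $V=G$.

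Thus each proper open subgroup is contained in some $G_x$. By Lemma~\ref{lem:gen}(1), the open subgroups $G_x$ are proper, and $G_x\subseteq G_y$ implies $x=y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $G=G_{\lambda,I}$ and $G'=G_{\lambda',I'}$. Suppose that $\pi$ witnesses (ii). The map $(c,q)\mapsto(\pi c,q)$ transports $e_\lambda$ to a generic $\lambda'$-coloring $e$. By Lemma~\ref{lem:hom}, $\mathrm{id}_S$ extends to an isomorphism from $(M,e)$ onto $\M_{\lambda'}$. The composite is a permutation $\theta$ of $M$ that preserves $<$, carries $e_\lambda$ to $e_{\lambda'}$, and satisfies $\theta M_c=M_{\pi c}$ and $\theta s_c=s_{\pi c}$. It matches the bounded sets of the two patterns, and $g\mapsto\theta g\theta^{-1}$ is a topological isomorphism from $G$ onto $G'$.

Conversely, let $f\colon G\to G'$ be a topological isomorphism. By Lemma~\ref{lem:max} there is a permutation $\theta$ of $M$ with $f(G_x)=G'_{\theta x}$. From $G_{gx}=gG_xg^{-1}$ we get $\theta(gx)=f(g)\theta(x)$. By Lemma~\ref{lem:hom} the orbits of both groups on $M$ are the sorts, so $\theta M_c=M_{\pi c}$ for a permutation $\pi$ of $C$.

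For $c\neq d$, the group $G$ has exactly $\lambda(c,d)$ orbits on $M_c\times M_d$, one for each color. Hence $\lambda'(\pi c,\pi d)=\lambda(c,d)$. Finally, we claim that
$$ B\in I\iff\text{some open subgroup of $G$ fixes a point of $M_c$ for every $c\in B$.} $$
If $B\in I$, then $G_{S_B}$ is such a subgroup. Conversely, such a subgroup contains $G_D$ for some bounded $D$. By Lemma~\ref{lem:gen}(1), $D$ meets $M_c$ for every $c\in B$, so $B\in I$. The same description holds for $G'$, and therefore $\pi$ carries $I$ onto $I'$.
\end{proof}

\section{The Simplicity of $G_{\lambda,I}$}\label{sec:simple}

\begin{theorem}\label{thm:simple}
For every pattern $(\lambda,I)$, the group $G_{\lambda,I}$ is simple as an abstract group.
\end{theorem}

A directed union of simple groups is simple. So by \eqref{eq:union} it is enough to fix $T\subseteq S$ and prove that the Polish group $K=\Aut_T(\M_\lambda)$ is simple. We follow the scheme of \cite{TZ}, using an asymmetric independence relation as in \cite{CKT,Li}. Since our structure has infinitely many sorts and may have infinitely many named points, we give all details.

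\subsection{An independence relation}
Let $X=M\setminus T$. In this section, tuples and the sets $A,B,W,Y,Z$ are finite and taken from $X$. We write unions by juxtaposition and treat a tuple as a set when convenient. A \emph{$Y$-gap} is a maximal interval disjoint from $T\cup Y$. Either its left endpoint lies in $Y$, or it is the leftmost $Y$-gap of its cell, in which case we call it \emph{initial}.

Write $\bar x\equiv_Y\bar z$ if an element of $K_Y$ sends $\bar x$ to $\bar z$. By Lemma~\ref{lem:hom}, this holds exactly when fixing $T\cup Y$ and sending $\bar x$ to $\bar z$ defines a partial isomorphism. Applying (G2) to one entry at a time gives the following.
\begin{enumerate}
\item[$(*)$] Let $Y\subseteq W$, let $\bar b$ be disjoint from $Y$, and let an interval $J^*\subseteq J$ be given for each $Y$-gap $J$. Then there is $\bar x\equiv_Y\bar b$ that lies in $\bigcup_JJ^*$, is disjoint from $W$, and has only color $0$ to $W\setminus Y$.
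\end{enumerate}

\begin{definition}
Write $A\perp_YB$ if for all $a\in A\setminus Y$ and $b\in B\setminus Y$ we have $a\neq b$, $e(a,b)=0$, and $a<b$ whenever $a$ and $b$ lie in the same $Y$-gap.
\end{definition}

This relation is $K$-invariant, and it is preserved when $A$ or $B$ is made smaller.

\begin{lemma}\label{lem:ind}
The following hold.
\begin{enumerate}
\item[\rm(1)] (Existence) For all $\bar b,Y,W$ there are $\bar x\equiv_Y\bar z\equiv_Y\bar b$ with $\bar x\perp_YW$ and $W\perp_Y\bar z$.
\item[\rm(2)] (Stationarity) If $\bar x\equiv_Y\bar x'$, $\bar z\equiv_Y\bar z'$, $\bar x\perp_Y\bar z$ and $\bar x'\perp_Y\bar z'$, then $\bar x\bar z\equiv_Y\bar x'\bar z'$.
\item[\rm(3)] If $Y\subseteq W$ and $A\perp_YB$, then $AW\perp_WB$.
\item[\rm(4)] If $Y\subseteq W$, $A\perp_YW$ and $A\perp_WB$, then $A\perp_YWB$.
\item[\rm(5)] If $Y\subseteq W$, $W\perp_YB$ and $A\perp_WB$, then $A\perp_YB$.
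\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $(*)$ to the entries of $\bar b$ outside $Y$, with $J^*$ the leftmost, respectively the rightmost, $YW$-gap in $J$. For (2), note that $\perp_Y$ determines all relations between a point of $\bar x\setminus Y$ and a point of $\bar z\setminus Y$. Item (3) holds because each $W$-gap lies in a $Y$-gap.

In (4) and (5) the only case that is not immediate is that of $a\in A\setminus W$ and $b\in B\setminus W$ lying in the same $Y$-gap but in different $W$-gaps. Then some $w\in W\setminus Y$ lies between them. We have $a<w$ in (4) and $w<b$ in (5), so $a<b$ in both cases.
\end{proof}

\subsection{Free elements}
\begin{definition}
An element $h\in K$ is \emph{free} if for all $Y\subseteq Z$ and all $\bar b$ there is $\bar x\equiv_Y\bar b$ such that
\begin{equation}\label{eq:free}
\bar x\perp_YZ\cup h\bar x\qquad\text{and}\qquad h\bar x\perp_{hY}Z.
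\end{equation}
It is \emph{cofree} if the same holds with the two sides of $\perp$ interchanged in both conditions.
\end{definition}

Both properties are invariant under conjugation. Reversing the order of every sort preserves (G1) and (G2), leaves $K$ unchanged, and interchanges the two sides of $\perp$. So it interchanges the two properties. The next three lemmas produce free elements in every nontrivial normal subgroup.

\begin{lemma}\label{lem:fpf}
Every nontrivial normal subgroup $N$ of $K$ contains an element with no fixed point in $X$.
\end{lemma}

\begin{proof}
Let $1\neq g\in N$. We first observe that every instance $(D,J,t)$ of (G2) has infinitely many solutions that are moved by $g$. Indeed, $g$ has an infinite orbit inside one sort, so there is $a\neq ga$ with $a,ga\notin D$. Add the requirements $e(x,a)=0$ and $e(x,ga)=1$. No fixed point of $g$ meets them, and by shrinking $J$ we get infinitely many solutions.

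Build $f\in K$ by back-and-forth from $\mathrm{id}_T$, adding one pair at a time. When choosing a new image $y$, require that $gy\neq y$ and that $gy$ and $g^{-1}y$ are outside the current range. When choosing a new preimage, impose the same requirements with respect to the current domain. This excludes only finitely many of the solutions found above.

Suppose that $fgx=gfx$ for some $x\in X$. Then $(x,fx)$ and $(gx,gfx)$ both belong to the graph of $f$. Consider the first step after which both are present. The point chosen at that step violates our requirements. Hence $g^{-1}f^{-1}gf\in N$ has no fixed point in $X$.
\end{proof}

Call a cell \emph{negative for $g$} if $gx<x$ for all $x$ in some nonempty initial segment of the cell. Conjugate elements of $K$ have the same negative cells. For sets $P,Q$, the notation $P<Q$ means that every point of $P$ is below every point of $Q$.

\begin{lemma}\label{lem:window}
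Let $g\in K$ have no fixed point in $X$, let $Y\cup gY\subseteq W$, and let $\bar b$ be disjoint from $Y$. There is $\bar u\equiv_Y\bar b$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\bar u\perp_YW$ and $g\bar u\perp_{gY}W$.
\item[\rm(ii)] If $J$ is the initial $W$-gap of a cell that is negative for $g$, then $g\bar u\cap J<\bar u\cap J$. For every other $W$-gap $J$ we have $\bar u\cap J<g\bar u\cap J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W'=W\cup g^{-1}W$. For each $Y$-gap $J$, let $J^0$ be the leftmost $W'$-gap in $J$. Then $J^0$ lies in the $W$-gap with the same left end as $J$, and $gJ^0$ lies in the $W$-gap with the same left end as $gJ$. We choose intervals $J^*\subseteq J^0$ whose left endpoints belong to $J^0$.

For $y\in Y$, let $J_y$ be the $Y$-gap with left endpoint $y$. Since $g$ preserves the order and has no fixed point in $X$, it has no periodic point there. So we can list $Y$ in such a way that $y$ precedes $gy$ whenever both are in $Y$. Choose the intervals $J_y^*$ in this order, making sure that $J_{gy}^*<gJ_y^*$ whenever $y,gy\in Y$. This is possible because the left endpoint of $gJ_y^*$ is strictly above $gy$.

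If $J$ is initial, pick $v\in J^0$ with $gv<v$ if the cell is negative for $g$, and with $gv>v$ otherwise. Let $J^*\subseteq J^0$ be an interval with left endpoint $v$, so short that $gJ^*<J^*$ in the first case and $J^*<gJ^*$ in the second.

Apply $(*)$ with $W'$ and these intervals to obtain $\bar u$. Then $\bar u\perp_YW'$, which gives (i). Consider a $W$-gap that meets both $\bar u$ and $g\bar u$. If it is initial, it meets them inside $J^*$ and $gJ^*$ respectively, where $J$ is the initial $Y$-gap of the same cell. Otherwise its left endpoint is $gy$ with $y,gy\in Y$, and it meets them inside $J_{gy}^*$ and $gJ_y^*$ respectively. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:free}
Every nontrivial normal subgroup $N$ of $K$ contains an element $h$ such that $h$ and $h^{-1}$ are both free and cofree.
\end{lemma}

\begin{proof}
Take $g\in N$ as in Lemma~\ref{lem:fpf}. We show that $h=g^{a_2}(g^{a_1})^{-1}$ is free for comeager many $(a_1,a_2)\in K^2$. This suffices: interchanging $a_1$ and $a_2$ gives the same conclusion for $h^{-1}$, and reversing the order gives it for cofreeness.

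Fix $Y\subseteq Z$ and $\bar b$. The pairs for which some $\bar x\equiv_Y\bar b$ satisfies \eqref{eq:free} form an open set, and we must show that it is dense. So let $g_1,g_2$ be conjugates of $g$ and let $W$ be given. We replace $g_2$ by a $K_W$-conjugate so that $h=g_2g_1^{-1}$ has a witness. Put $Y_0=g_1^{-1}Y$ and $Y_2=g_2Y_0$, and enlarge $W$ so that it contains $ZY_0Y_2$. Conjugating $g_2$ by elements of $K_W$ then does not change it on $Y_0$.

Assume first that $\bar b$ is disjoint from $Y$. For $i=1,2$, apply Lemma~\ref{lem:window} to $g_i$, $Y_0$, $W$ and $g_1^{-1}\bar b$, and call the resulting tuple $\bar u_i$. By stationarity $\bar u_1\equiv_W\bar u_2$. After conjugating $g_2$ by an element of $K_W$, we may assume that $\bar u_1=\bar u_2=\bar u$. Put $\bar x=g_1\bar u$ and $\bar z=g_2\bar u$. By existence, after conjugating $g_2$ by an element of $K_{W\bar u}$, we may also assume that $\bar x\perp_{W\bar u}\bar z$. These conjugations preserve the conclusions of Lemma~\ref{lem:window}.

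The tuples $\bar x$ and $\bar z$ are disjoint from $W\bar u$. Since $g_1$ and $g_2$ have the same negative cells, within any $W$-gap the points of $\bar x$ and $\bar z$ are all above the points of $\bar u$, or all below them. So a point of $\bar x$ and a point of $\bar z$ in the same $W$-gap lie in the same $W\bar u$-gap. Hence $\bar x\perp_W\bar z$. Together with $\bar x\perp_YW$ and Lemma~\ref{lem:ind}(4), this gives $\bar x\perp_YW\bar z$. We also have $\bar z\perp_{Y_2}W$. As $\bar x\equiv_Y\bar b$, $h\bar x=\bar z$ and $hY=Y_2$, the tuple $\bar x$ is a witness.

If $\bar b$ has entries in $Y$, omit them and put them back at the end. This preserves \eqref{eq:free}, because their images lie in $Y_2\subseteq W$.
\end{proof}

\subsection{Products of four conjugates}
The remaining steps are the analogues of the argument of Tent--Ziegler \cite{TZ}.

\begin{lemma}\label{lem:move}
Let $k\in K$ be free and cofree.
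\begin{enumerate}
\item[\rm(1)] For all $Y,W,\bar b$ there is $a\in K_Y$ with $k^a\bar b\perp_YW$.
\item[\rm(2)] Let $Y'=kY$. Suppose that $\bar x\perp_YY'\bar z$, $\bar z\perp_{Y'}Y$ and $\bar z\equiv_{Y'}k\bar x$. Then there is $a\in K_{YY'}$ with $k^a\bar x=\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cofreeness gives $\bar x\equiv_Y\bar b$ with $k\bar x\perp_Y\bar x$. Choose $\bar z\equiv_Yk\bar x$ with $\bar z\perp_YW\bar b$. By stationarity, some $a\in K_Y$ sends $k\bar x$ to $\bar z$ and $\bar x$ to $\bar b$. Then $k^a\bar b=\bar z$.

(2) Freeness gives $\bar u\equiv_Y\bar x$ with $\bar u\perp_YY'\cup k\bar u$ and $k\bar u\perp_{Y'}Y$. We have $k\bar u\equiv_{Y'}k\bar x\equiv_{Y'}\bar z$, so by stationarity some $a_1\in K_{YY'}$ sends $k\bar u$ to $\bar z$. Then $a_1\bar u\equiv_Y\bar x$ and $a_1\bar u\perp_YY'\bar z$. By stationarity again, some $a_2\in K_{YY'\bar z}$ sends $a_1\bar u$ to $\bar x$. Take $a=a_2a_1$.
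\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $h$ and $h^{-1}$ are free and cofree. Then the map
$$ w\colon K^4\to K,\qquad w(a_1,a_2,a_3,a_4)=h^{a_4}h^{a_3}h^{a_2}h^{a_1}, $$
sends every nonempty open set to a somewhere dense set.
\end{lemma}

\begin{proof}
Let the open set contain $\prod_iK_Aa_i$, and put $k_i=h^{a_i}$. We may replace each $k_i$ by a $K_A$-conjugate as often as we like. Let
$$ Y_2=A\cup k_2A\cup k_3^{-1}A,\qquad Y_1=k_2^{-1}Y_2,\qquad Y_3=k_3Y_2. $$
All three sets contain $A$. By Lemma~\ref{lem:move}(1), applied to $k_1^{-1}$ and $k_4$, we may assume that $Y_0=k_1^{-1}Y_1$ and $Y_4=k_4Y_3$ satisfy $Y_0\perp_AY_2$ and $Y_4\perp_AY_2$. By Lemma~\ref{lem:ind}(3),
\begin{equation}\label{eq:sides}
Y_0Y_1\perp_{Y_1}Y_2\qquad\text{and}\qquad Y_3Y_4\perp_{Y_3}Y_2.
\end{equation}
We claim that the image is dense in the open set of all $u\in K$ that agree with $k_4k_3k_2k_1$ on $Y_0$.

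Fix such a $u$ and a tuple $\bar x_0$, and put $\bar x_4=u\bar x_0$. From now on we conjugate $k_i$ only by elements of $K_{Y_{i-1}Y_i}\subseteq K_A$, which does not change it on $Y_{i-1}$. By Lemma~\ref{lem:move}(1) we can arrange that $\bar x_1=k_1\bar x_0$ and $\bar x_3=k_4^{-1}\bar x_4$ satisfy $\bar x_1\perp_{Y_0Y_1}Y_2$ and $\bar x_3\perp_{Y_3Y_4}Y_2$. Then \eqref{eq:sides} and Lemma~\ref{lem:ind}(5) give
$$ \bar x_1\perp_{Y_1}Y_2\qquad\text{and}\qquad\bar x_3\perp_{Y_3}Y_2. $$
The element $k_3^{-1}k_4^{-1}uk_1^{-1}k_2^{-1}$ fixes $Y_2$ pointwise and sends $k_2\bar x_1$ to $k_3^{-1}\bar x_3$. So by existence there is $\bar x_2$ with
$$ \bar x_2\equiv_{Y_2}k_2\bar x_1\equiv_{Y_2}k_3^{-1}\bar x_3\qquad\text{and}\qquad\bar x_2\perp_{Y_2}Y_1Y_3\bar x_1\bar x_3. $$
By Lemma~\ref{lem:move}(2), applied to $k_2^{-1}$ and $k_3$, we can arrange that $k_2^{-1}\bar x_2=\bar x_1$ and $k_3\bar x_2=\bar x_3$. Now $k_4k_3k_2k_1$ agrees with $u$ on $\bar x_0$, which proves the claim.
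\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $N$ be a nontrivial normal subgroup of $K$, and take $h\in N$ as in Lemma~\ref{lem:free}. By Lemma~\ref{lem:four}, the preimage under $w$ of a closed nowhere dense set is closed and nowhere dense. Thus $w(K^4)\subseteq N$ is nonmeager. It is analytic, so it has the Baire property. By Pettis's theorem \cite[9.9]{Kechris}, $N$ contains $K_A$ for some finite $A\subseteq X$.

By existence there is $f\in K$ with $fA\cap A=\varnothing$, and $N$ contains $K_{fA}$ by normality. Apply Lemma~\ref{lem:gen}(2) with $H=\Aut(\M_\lambda)$ and $D'=T\cup fA$ to remove the points of $A$ from $D=T\cup A$ one at a time. We conclude that $N=K$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to find the complexity of equivalence of patterns. The following is a variant of the passage from bases to weights in \cite[Section 2]{DDSWY}, with an ideal taking the place of the weights.

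\begin{proposition}\label{prop:universal}
Every analytic equivalence relation is Borel reducible to equivalence of patterns on $\PAT$.
\end{proposition}

\begin{proof}
Let $\mathbb V$ be the space of finitely supported rational sequences, and identify $C$ with $\N\sqcup\mathbb V$. Fix an injection $\nu\colon\Q\to\{4,5,\dots\}$. For $i,j\in\N$ and distinct $v,v'\in\mathbb V$, set
$$ \lambda(i,j)=\lambda(v,v)=2,\qquad\lambda(v,v')=3,\qquad\lambda(i,v)=\lambda(v,i)=\nu(v(i)). $$
The points of $\N$ are exactly the $c$ with $\lambda(c,d)=2$ for some $d\neq c$. It follows that the permutations of $C$ preserving $\lambda$ are exactly the maps $\pi_\rho$, for $\rho\in S_\infty$, given by $\pi_\rho i=\rho(i)$ and $\pi_\rho v=v\circ\rho^{-1}$.

For a basic sequence $b=(b_i)$, let $\|v\|_b=\|\sum_iv(i)b_i\|$, and let $I_b$ be generated by the sets
$$ B_n=\N\cup\{v\in\mathbb V\colon\|v\|_b\leq n\}. $$
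The map $b\mapsto(\lambda,(B_n)_n)$ is Borel. The permutation $\pi_\rho$ carries $I_b$ onto $I_{b'}$ exactly when it matches the $\|\cdot\|_b$-bounded subsets of $\mathbb V$ with the $\|\cdot\|_{b'}$-bounded ones. Since $\pi_\rho$ is $\Q$-linear on $\mathbb V$, this holds exactly when there is $\kappa\geq1$ with
$$ \kappa^{-1}\|v\|_b\leq\|\pi_\rho v\|_{b'}\leq\kappa\|v\|_b\qquad(v\in\mathbb V). $$
By continuity these inequalities extend to real coefficients. Thus $(\lambda,I_b)$ and $(\lambda,I_{b'})$ are equivalent if and only if $b$ and $b'$ are permutatively equivalent. Apply Theorem~\ref{thm:FLR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Borel map of Proposition~\ref{prop:borel} takes values in $\EA$ by Theorem~\ref{thm:EA}, and its values are simple by Theorem~\ref{thm:simple}. By Theorem~\ref{thm:class} it reduces equivalence of patterns to $\cong_{\EA}$. Compose it with the reductions of Proposition~\ref{prop:universal}, and recall that $\cong_{\EA}$ is analytic.
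\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Isomorphism of Polish groups is also universal analytic \cite{FLR}, which gives the first assertion. Eventual equality of sequences of reals reduces to $\cong_{\EA}$, but by Kechris--Louveau \cite{KL} it reduces to no orbit equivalence relation of a Borel action of a Polish group. This gives the second. For the third, take an analytic non-Borel set of reals, and apply Theorem~\ref{thm:main} to the equivalence relation that has this set as one class and is equality elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Fix one nontrivial simple extremely amenable closed subgroup $P$ of $S_\infty$, for instance one of the groups constructed above. It is infinite, hence nonabelian. For $G=G_{\lambda,I}$, let
$$ \widehat G=P^M\rtimes G, $$
where $P^M$ has the product topology and $G$ permutes the coordinates. This group is extremely amenable by the closure properties in Section~\ref{sec:prelim}.

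Let $\Omega$ be as in the proof of Proposition~\ref{prop:borel}. An element $(f,g)$ acts on $\Omega$ through $g$, and on $M\times\N$ by $(x,n)\mapsto(gx,f(gx)(n))$. This realizes $\widehat G$ as a closed subgroup of the symmetric group of $(M\times\N)\sqcup\Omega$. Prescribing finitely many values of $(f,g)$ amounts to prescribing finitely many values of $g$ on $\Omega$, together with conditions on $f$ whose solvability does not depend on the code. So $\widehat G$ is a Borel function of the code.

If $(\lambda,I)$ and $(\lambda',I')$ are equivalent, the permutation $\theta$ from the first part of the proof of Theorem~\ref{thm:class} induces a topological isomorphism from $\widehat G$ onto $\widehat{G'}$. By Proposition~\ref{prop:universal}, it now suffices to show that the patterns are equivalent whenever there is an abstract isomorphism $\varphi\colon\widehat G\to\widehat{G'}$.

Let $P_x$ be the factor of $P^M$ indexed by $x$, and let $R=\bigoplus_xP_x$. Since $P$ is simple and nonabelian, every nontrivial normal subgroup of $R$ contains some $P_x$. So the $P_x$ are the minimal normal subgroups of $R$. The centralizer of $R$ in $\widehat G$ is trivial, because $G$ acts faithfully on $M$ and $P$ has trivial center. Hence every nontrivial normal subgroup of $\widehat G$ meets $R$ nontrivially, and therefore contains $\bigoplus_{x\in M_c}P_x$ for some $c$. These sums are thus the minimal normal subgroups of $\widehat G$, and they generate $R$.

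The same holds in $\widehat{G'}$. So $\varphi(R)=R$, and $\varphi(P_x)=P_{\theta x}$ for a permutation $\theta$ of $M$. The permutations of the factors $P_x$ induced by conjugation in $\widehat G$ are exactly the elements of $G$, and likewise for $G'$. Hence $\theta G\theta^{-1}=G'$. Both groups act continuously on $M$, so the isomorphism $g\mapsto\theta g\theta^{-1}$ has closed graph in $G\times G'$. It and its inverse are therefore Borel, and hence continuous \cite[14.12 and 9.10]{Kechris}. By Theorem~\ref{thm:class} the patterns are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roelcke}]
The upper bound follows from Theorem~\ref{thm:RP}. For the lower bound, let $\Gamma$ be a graph on $C$. Put $\lambda_\Gamma(c,d)=3$ if $c$ and $d$ are adjacent, and $\lambda_\Gamma(c,d)=2$ otherwise. Let $I$ be the ideal of finite sets, with a fixed generating sequence. Two such patterns are equivalent exactly when the graphs are isomorphic. So $\Gamma\mapsto G_{\lambda_\Gamma,I}$ is a Borel reduction to $\cong_{\EA}$ whose values are simple.

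For this ideal the bounded sets are the finite sets. By Lemma~\ref{lem:hom}, the group $G=G_{\lambda_\Gamma,I}$ has finitely many orbits on each finite product of sorts. For a finite tuple $\bar a$, the double cosets of $G_{\bar a}$ correspond to the orbits of $G$ on $G\bar a\times G\bar a$, so there are finitely many of them. Thus $G$ is Roelcke precompact.
\end{proof}

\end{document}
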